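\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}

\title{Plumbing, taut foliations and fibered two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Santoro's theorem that a Dehn surgery on a fibered
hyperbolic two-bridge link carries a co-orientable taut foliation exactly when
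it is not an $L$-space. On each band of a standard Seifert surface we write down
a foliation determined by one circle homeomorphism, and we then plumb these
foliations together. No branched surfaces are needed.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology is expected to decide which rational homology spheres
carry a taut foliation. This is part of the following conjecture, due to Boyer,
Gordon and Watson \cite{BGW} and to Juh\'asz \cite{J}.

\begin{conj}[$L$-space conjecture]
Let $M$ be an irreducible rational homology $3$-sphere. If $M$ has one of the
following properties, then it has all three:
\begin{enumerate}
\item $M$ carries a co-orientable taut foliation;
\item $M$ is not an $L$-space;
\item $\pi_1(M)$ is left-orderable.
\end{enumerate}
\end{conj}

The implication $(1)\Rightarrow(2)$ is a theorem \cite{OS1,Bow,KR}, and the
conjecture holds for graph manifolds \cite{BC,HRRW}. To prove
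$(2)\Rightarrow(1)$ for a family of hyperbolic manifolds one has to construct
foliations. Santoro did this for the surgeries on the Whitehead link \cite{S1},
and then for an infinite family of links.

\begin{theorem}[Santoro \cite{S2}]\label{main}
A manifold obtained by Dehn surgery on a fibered hyperbolic two-bridge link
carries a co-orientable taut foliation if and only if it is not an $L$-space.
\end{theorem}

\begin{rem}
Our links have two components, and we call a link fibered if it is fibered for
some orientation. The surgered manifold need not be a rational homology sphere.
\end{rem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. We
also recover the description of the $L$-space surgeries found in \cite{S2}. For
$k\geq1$ let $L_k$ be the two-bridge link with fraction $\frac{6k+2}{4k+1}$,
with the chirality fixed in Section~\ref{sec:links}. The link $L_1$ is the
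Whitehead link.

\begin{prop}\label{precise}
Let $M$ be the surgery with coefficients $(\rho_1,\rho_2)\in\Q^2$, in the
canonical framing, on a fibered hyperbolic two-bridge link $L$.
\begin{itemize}
\item If $L$ is none of the $L_k$ or their mirrors, then $M$ carries a
co-orientable taut foliation.
\item If $L=L_k$, then $M$ carries a co-orientable taut foliation when
$\min(\rho_1,\rho_2)<k$, and is an $L$-space otherwise.
\end{itemize}
\end{prop}

The proof in \cite{S2} divides the links into four families and builds more than
a dozen branched surfaces, some of them in the exteriors of auxiliary links. It
relies on Li's theory of laminar branched surfaces \cite{Li1,Li2}, on the
Whitehead link case \cite{S1}, and on the description of $L$-space intervals in
\cite{RR}. Santoro and Zhou \cite{SZ} have since classified the $L$-space
surgeries on all two-bridge links, and their results contain
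Theorem~\ref{main}. Their foliations come from a diagrammatic criterion for
links to be persistently foliar and, for $L$-space links, also from Lyu's
theorem on $(1,1)$-knots \cite{Lyu} combined with a rational link surgery
formula. Lyu and Nie \cite{LN} recover part of \cite{SZ} from branched surfaces
associated with $(1,1)$-diagrams.

Our proof is direct. A two-bridge link bounds a plumbing of twisted annuli. The
link exterior of one such annulus has explicit foliations, each determined by a
homeomorphism of the circle, and these foliations can be plumbed together. A
positive band can put a pair of downward meridional leaves on a boundary torus,
and a negative band can put an upward pair. If a torus receives one pair of each
kind, a single $1$-form extends the foliation over every non-meridional filling.
For all the links except the $L_k$ and their mirrors, both tori can be treated
in this way. For $L_k$ we treat one torus in this way, and on the other we
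obtain the required slope by solving one equation between circle homeomorphisms.
The $L$-spaces are found with the surgery exact triangle.

\smallskip
\noindent\textbf{Sources of the ideas.}
Gabai \cite{G1} built foliations on a Murasugi sum from foliations on the
summands when the Seifert surface is a leaf. Lemma~\ref{plumb} is a variant in
which only the plumbing squares have to be tangent to the foliation. Describing
foliations of Seifert manifolds by circle homeomorphisms goes back to \cite{EHN}.
Lemma~\ref{fill} is an explicit form of Gabai's filling by monkey saddles
\cite{G2}. That filling also underlies the persistently foliar knots of Delman
and Roberts \cite{DR}, who use plumbed twisted bands as well. The continued
fraction identity in Lemma~\ref{families}, and the idea of varying $k$ in
Section~\ref{sec:L}, come from \cite{S2}. We prove all of these steps in the
form we need, and use no result of \cite{S1,S2,SZ}.

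\smallskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:links} sorts the links into two families and gives coordinates
on their exteriors. Section~\ref{sec:fol} constructs the foliations.
Section~\ref{sec:L} finds the $L$-spaces and completes the proof.

\section{Background on two-bridge links}\label{sec:links}

Let $e_1,\dots,e_n$ be integers, with $n$ odd. Plumb $n$ unknotted annuli in a
row, the $j$-th having $e_j$ full twists, so that its two boundary curves have
linking number $e_j$. We write $L(e_1,\dots,e_n)$ for the boundary of this
surface, and set $L_k=L(1,1,-k)$. We use the following classical facts; see
\cite[Chapter~12]{BZ}, \cite{HT} and \cite{GK}.
\begin{itemize}
\item However the plumbings are performed, $L(e_1,\dots,e_n)$ is the two-bridge
link with fraction $[2e_1,\dots,2e_n]$, where
$[a_1,\dots,a_n]=a_1-1/[a_2,\dots,a_n]$. Its two components are unknotted.
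\item Reduced fractions $p/q$ and $p/q'$ with $q\equiv q'\pmod p$ give the same
unoriented link.
\item A fibered two-bridge link can be written with all $e_j=\pm1$. If the $e_j$
are all $1$ or all $-1$, it is a torus link.
\end{itemize}

Let $w_+$ be the number of positive entries $e_j$, where entries with $j$ even
are counted twice. Define $w_-$ in the same way from the negative entries.

\begin{lemma}\label{families}
Up to mirroring, every fibered hyperbolic two-bridge link lies in one of the
following families.
\begin{itemize}
\item \emph{Family 1:} the links $L(e_1,\dots,e_n)$ with all $e_j\neq0$ and
$w_+,w_-\geq2$.
\item \emph{Family 2:} the links $L_k$ with $k\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the link with $e_j=\pm1$. Both signs occur, since the link is hyperbolic.
If this sequence is not in Family~1, then after mirroring $w_-=1$. After
reversing the order if necessary, the sequence is $(1^a,-1,1^b)$ with $a>0$ and
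$a,b$ even, where exponents denote repetition. Induction on $a$ gives
$[2^a,x]=\frac{(a+1)x-a}{ax-a+1}$, and $[-2,2^b]=-\frac{3b+2}{b+1}$. With
$p=4ab+3a+3b+2$ we obtain
\[
[2^a,-2,2^b]=\frac{p}{p-(4b+3)},\qquad [-a,2,2,2,-b]=\frac{p}{-(4b+3)},
\]
where for $b=0$ the second continued fraction is read as $[-a,2,2]$. So the link
is $L(-\frac a2,1,1,1,-\frac b2)$, in Family~1, if $b>0$. It is
$L(-\frac a2,1,1)=L_{a/2}$ if $b=0$.
\end{proof}

We now describe the exterior of $L(e_1,\dots,e_n)$ for $n\geq3$. Let $\T=\R/\Z$
and let $A=[-1,1]\times\T$, with oriented coordinates $(y,\theta)$. A
\emph{cocore} is an arc $[-1,1]\times\{\theta\}$. Let $S=A_1\cup\dots\cup A_n$ be
an abstract linear plumbing of copies of $A$. Each \emph{square}
$Q_j=A_j\cap A_{j+1}$ is a union of cocores in both annuli. What is left of $A_j$
after removing its squares consists of one or two \emph{strips}.

The cores of the odd-numbered annuli cut $S$ into two pieces, each containing one
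of the boundary components $\partial_1S,\partial_2S$. Hence, for $j$ even, one
strip of $A_j$ runs along $\partial_1S$ and the other along $\partial_2S$. For $j$
odd, using the symmetry $(y,\theta)\mapsto(-y,-\theta)$, we may assume that the
strips of $A_j$ meet $\partial_1S$ along $y=1$ and $\partial_2S$ along $y=-1$.

Let $t$ be the last coordinate of $S\times\T$. We call the circles
$\{x\}\times\T$ \emph{vertical} and the surfaces $t=\mathrm{const}$
\emph{horizontal}. Put $I_j=[\frac14,\frac34]$ for $j$ odd and
$I_j=[-\frac14,\frac14]$ for $j$ even. The solid tori $N_j=A_j\times I_j$ have
disjoint interiors. On $\partial N_j$ let $\ell$ be a $\theta$-circle, and let $m$
be the boundary of $(\text{cocore})\times I_j$, oriented upwards along $y=1$.
Define $E=E(e_1,\dots,e_n)$ by performing surgery on the core of every $N_j$,
with new meridian $e_jm+\ell$. On the boundary torus $T_i=\partial_iS\times\T$
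let $\mu_i$ be an upward vertical circle and let $\lambda_i=\partial_iS$.

Let $X_e$ be the result of the same surgery, with new meridian $em+\ell$, on the
core of $A\times[\frac14,\frac34]$ in $A\times\T$. The surgered $A_j\times\T$ is a
copy of $X_{e_j}$, with $t$ shifted by $\frac12$ when $j$ is even. Let $Y_j$ be
obtained from this copy by deleting $Q\times I_{j+1}$ for each square
$Q\subset A_j$ and taking the closure. Then
\[
E=Y_1\cup\dots\cup Y_n .
\]
Only consecutive pieces meet. The \emph{interface} $Y_j\cap Y_{j+1}$ consists of
the two squares $Q_j\times\partial I_j$ and four vertical rectangles, one over
each edge of $Q_j$.

\begin{lemma}\label{model}
The manifold $E$ is the exterior of $L(e_1,\dots,e_n)$, with meridians
$\mu_1,\mu_2$. In $H_1(E)$ we have $\lambda_1=-\lambda_2=\lk\cdot(\mu_2-\mu_1)$,
where $\lk=e_1+e_3+\dots+e_n$.
\end{lemma}

\begin{proof}
Fill $E$ along $\mu_1$ and $\mu_2$ by collapsing each vertical circle of
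$\partial E$ to a point. The piece $Y_j$ is the union of the surgered $N_j$ and a
box $R\times I_{j+1}$ for each strip $R\subset A_j$. Each box becomes a
$2$-handle attached along $m$, and $m$ meets the new meridian of $N_j$ once. So
$Y_j$ becomes a $3$-sphere minus one or two balls, in which
$A_j\times\{\frac14\}\subset\partial N_j$ is an unknotted annulus. Each interface
becomes a sphere meeting $S\times\{\frac14\}$ in a square. Thus the filled
manifold is $S^3$, and $S\times\{\frac14\}$ is a linear plumbing of unknotted
annuli.

In $H_1(X_e)$ we have $m=\mu_+-\mu_-$, where $\mu_\pm$ is the vertical circle at
$y=\pm1$. Hence $\ell=e(\mu_--\mu_+)$, which says that the annulus has $e$ full
twists. The last assertion follows because $\lambda_1$ and $-\lambda_2$ are
homologous in $S$ to the sum of the odd-numbered cores.
\end{proof}

From now on the slope $p/q$ on $T_i$ is that of $p\mu_i+q\lambda_i$, and
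$E[r_1,r_2]$ is the filling with slopes $r_1,r_2$. By Lemma~\ref{model}, the
slope $r_i$ corresponds to the canonical surgery coefficient $\rho_i=r_i-\lk$.

\section{Taut foliations}\label{sec:fol}

We first foliate $X_e$, then assemble these foliations on $E$, and then extend
the result over the fillings.

\subsection{Background}

Our foliations are topological, co-oriented and transverse to the boundary. Their
leaves may have corners where pieces are glued. A foliation is \emph{taut} if
every leaf meets a closed transversal. The following theorem shows that this
regularity is enough.

\begin{theorem}[\cite{Cal,CKR}; \cite{OS1,Bow,KR}]\label{noL}
A co-oriented taut topological foliation of a closed oriented $3$-manifold $M$ is
isotopic to a taut foliation with smooth leaves and continuous tangent planes. If
$M$ has such a foliation, then $M$ is not an $L$-space.
\end{theorem}

Let $\HH$ be the group of increasing homeomorphisms $f$ of $\R$ with
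$f(t+1)=f(t)+1$. For $r\in\R$ we write $f+r$ for the map $t\mapsto f(t)+r$. If
$f\in\HH$ has a fixed point, then $|f(t)-t|<1$ for all $t$. We call $f$
\emph{north--south} if $f-\id$ has exactly two zeros modulo $1$ and changes sign
at both.

\begin{lemma}\label{ns}
\begin{enumerate}
\item Two north--south maps that move $0$ in the same direction are conjugate by
an element of $\HH$ fixing $0$.
\item If $|r|<1$, there is a diffeomorphism $h\in\HH$ such that $h$ and $h+r$ are
north--south and both move $0$ up. There is also one for which both move $0$ down.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), match the fixed points, and conjugate on each complementary interval by
matching fundamental domains. For (2), let $d$ be a smooth $1$-periodic function
with $d'>-1$ and with exactly two critical points per period. Its range can be any
closed interval of length less than $1$, so we can make $0$ and $-r$ interior
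points of the range. Put the maximum (respectively, minimum) of $d$ at $0$, and
take $h=\id+d$.
\end{proof}

\subsection{Constructing foliations on a single band}

The \emph{sides} of $X_e$ are its boundary tori $y=\pm1$. Fix cocores
$c_i=[-1,1]\times\{\theta_i\}$, and consider the graph
\[
\Gamma=\bigcup_i\,(c_i\times\{0\})\cup(\partial c_i\times\T)\subset X_e .
\]

\begin{defn}
A taut foliation of $X_e$ is \emph{adapted} to the $c_i$ if each arc
$c_i\times\{0\}$ lies in a leaf and $\partial_t$ is positively transverse to the
foliation along $\Gamma$.
\end{defn}

The circles $\partial c_i\times\T$ cut the sides into annuli, which we call
\emph{panels}. Orient the leaves in $\partial X_e$ as boundaries of the
two-dimensional leaves. They then cross these circles in the direction of
$\partial A$, that is, with $\theta$ increasing on $y=1$ and decreasing on $y=-1$.
We say that a panel is
\begin{itemize}
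\item \emph{plain} if all its leaves run from one boundary circle to the other;
\item \emph{rising} (respectively, \emph{falling}) if it has exactly two closed
leaves, one attracting and one repelling, both isotopic to an upward
(respectively, downward) vertical circle.
\end{itemize}
When there is only one cocore we take it to be $\theta=0$. If the side $y=1$ is
then plain, following its leaves from $\theta=0$ to $\theta=1$ in the universal
cover defines its \emph{holonomy}, an element of $\HH$.

\begin{lemma}\label{band}
Let $e\neq0$. Fix some cocores, and choose a possibly empty set of panels on one
side of $X_e$.
\begin{enumerate}
\item There is an adapted foliation for which the chosen panels are falling if
$e>0$ and rising if $e<0$, and all other panels are plain.
\item Suppose that $e<0$, that there is one cocore, and that the chosen panel is
the side $y=-1$. Then we can also arrange that the holonomy $g$ of the side $y=1$
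is such that $g+1$ is north--south and moves $0$ up.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $t\mapsto-t$ identifies $X_e$ with $X_{-e}$ and exchanges rising
and falling. The symmetry $(y,\theta)\mapsto(-y,-\theta)$ exchanges the sides. So
we may assume that $e>0$ and that the chosen panels lie in $y=-1$.

(1) Take a diffeomorphism $\phi_-\in\HH$ such that $\phi_--\id$ is positive at
every $\theta_i$, is everywhere greater than $-1/e$, has two simple zeros in the
$\theta$-interval of each chosen panel, and has no other zeros. Put
$\phi_+=\phi_-+1/e$, so that $\phi_+>\id$.

Cutting $X_e$ along $A\times\{0\}$ gives a solid torus $V$ with meridian
$em+\ell$. Foliate the bottom and the top of $\partial V$ by cocores, and its part
$y=\pm1$ by the straight segments from $(\theta,0)$ to $(\phi_\pm(\theta),1)$. The
return map of this foliation around $m$ is
$\phi_-^{-1}\circ\phi_+$, which is conjugate to the translation by $1/e$. Hence
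all its leaves are closed and have class $em+\ell$. Extend it to a foliation of
$V$ by meridian discs, and glue the top back to the bottom. The result is a
foliation of $X_e$, co-oriented by $-\partial_\theta$ along $\partial V$. It is
taut because every leaf meets the core of $V$.

Since $\phi_\pm$ is increasing and $\phi_\pm(\theta_i)>\theta_i$, every segment
that meets $\theta=\theta_i$ has $d\theta/dt>0$. So $\partial_t$ is positively
transverse along $\partial c_i\times\T$. We can choose the discs to have
$d\theta/dt>0$ along all of $c_i\times\{0\}$, as they do at its ends. The
foliation is then adapted. The closed leaves in the panels correspond to the fixed
points of $\phi_\pm$, and a panel without such a fixed point is plain. On $y=-1$
the leaves cross $\theta=\theta_i$ with $\theta$ decreasing, so they are oriented
with $t$ decreasing. Thus the chosen panels are falling.

(2) Apply Lemma~\ref{ns}(2) with $r=1/e-1$, and let $\phi_-=h$, where $h$ and
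$h+r$ move $0$ up. Then $\phi_+-1=h+r$ is north--south. In particular
$\phi_+>\id$, so $\phi_-$ is allowed in (1). The side $y=1$ has exactly two closed
leaves, one attracting and one repelling, and each winds once in $\theta$ and once
in $t$. So its holonomy $g$ is such that $g-1$ is north--south. Moreover $g(0)<1$,
because $\phi_+(0)>1$. Reflecting in $t$ gives the statement.
\end{proof}

For a Hopf band we can prescribe the holonomy exactly.

\begin{lemma}\label{hopf}
Let $G\in\HH$ with $G(0)<1$. There is a foliation of $X_1$, adapted to one cocore,
whose side $y=1$ is plain with holonomy $G$. Its side $y=-1$ is plain if
$G-1<\id$, and falling if $G-1$ is north--south.
\end{lemma}

\begin{proof}
Consider the map $(y,\theta,t)\mapsto(y,\theta+\frac{1-y}2t,t)$, defined for small
$|t|$ and on the two sides. It takes $m+\ell$ to $m$, so it extends to an
identification $X_1\cong[-1,1]\times\T^2$. The two circles of $\Gamma$ become the
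circle $\theta=0$, at $y=1$, and the diagonal $\theta=t$, at $y=-1$. Foliate
$\T^2$ by the segments from $(0,t)$ to $(1,G(t))$, and take the product with
$[-1,1]$. Every leaf meets the transversal $\{y=1,\theta=0\}$, so the foliation is
taut.

Since $G(0)<1$, a segment can meet the diagonal of $[0,1]^2$ only if $t\geq0$ and
$G(t)\leq1$, and these cannot both be equalities. Such a segment has slope
$G(t)-t<1$. So the diagonal is positively transverse. Along the cocore, the old
vector $\partial_t$ is a convex combination of the vertical and diagonal
directions, and is positively transverse too. Hence the foliation is adapted.

The panel $y=-1$ is $\T^2$ cut along the diagonal. If $G-1<\id$, every leaf
crosses the diagonal repeatedly in both directions of time, so the panel is plain.
If $G-1$ is north--south, its fixed points give an attracting and a repelling
closed leaf, both parallel to the diagonal. At $y=-1$ they are oriented with
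$\theta$ decreasing, so the panel is falling.
\end{proof}

\subsection{Plumbing foliations}

In each $A_j$ choose one or two disjoint \emph{rectangles}, each a union of
cocores, which together cover the squares of $A_j$. Choose a cocore in each
rectangle, and let $\F_j$ be a foliation of $X_{e_j}$ adapted to these cocores.
The panels of $\F_j$ correspond to the arcs of $\partial A_j$ outside the
rectangles, and all these arcs lie in $\partial S$.

\begin{lemma}\label{plumb}
There is a taut foliation of $E$ whose boundary is a copy of the corresponding
panel over each of these arcs, and is horizontal elsewhere. The copies have the
same type as the original panels. The holonomies of the odd-numbered bands, where
defined, are all conjugated by a single element of $\HH$.
\end{lemma}

\begin{proof}
We first make $\F_j$ horizontal near $\Gamma$. Near $\Gamma$ its leaves are graphs
over $A$. Label the local leaves by the height at which they meet the circles of
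$\Gamma$ in $y=1$. This labels the leaves near each $c_i\times\{0\}$, and we extend
the labelling monotonically around the circles in $y=-1$. Move each point near
$\Gamma$ vertically to the height given by its label, and damp this isotopy further
away. The circles in $y=1$ stay fixed, so the holonomy does not change.

By compactness, finitely many closed transversals meet all the leaves of $\F_j$,
and we may take them disjoint from $\Gamma$. For a thin rectangle $P$ around each
chosen cocore and a short interval $I$ around $t=0$, the set
\begin{equation}\label{flat}
(P\times I)\cup\big((P\cap\partial A)\times\T\big)
\end{equation}
misses these transversals, and $\F_j$ is horizontal near it. Reparametrise
$\theta$ so that the thin rectangles become the chosen ones. Reparametrise $t$,
fixing $0$ and $\frac12$, so that $I$ becomes $[-\frac14,\frac14]$. These changes
preserve the surgery curve and its slope. We use the same $I$ and the same
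reparametrisation of $t$ for all $j$.

Now regard $X_{e_j}$ as the surgered $A_j\times\T$. The sets \eqref{flat} contain
the boxes deleted to form $Y_j$, and the interfaces of $Y_j$. So the restrictions
of the $\F_j$ to the $Y_j$ are all horizontal near the interfaces, and they fit
together into a co-oriented foliation of $E$ with the stated boundary.

A leaf that meets an interface meets the vertical circle over a corner of a
square, which is a closed transversal. Any other leaf is an entire leaf of some
$\F_j$, and meets one of the transversals chosen above. So the foliation is taut.
\end{proof}

\subsection{Extending over the fillings}

\begin{lemma}\label{fill}
In Lemma~\ref{plumb}, suppose that $T_i$ contains one rising panel and one falling
panel, and that its other panels are plain. Then the foliation extends over the
filling of $T_i$ along any slope in $\Q$, and the extension is co-oriented and
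taut.
\end{lemma}

\begin{proof}
The torus $T_i$ has exactly four closed leaves, all isotopic to $\mu_i$. For each
of them, record whether the nearby leaves converge to it when followed up or when
followed down. In the direction of $\partial S$, the first closed leaf of a panel
is attracting and the second is repelling. So the rising panel gives (up, down)
and the falling panel gives (down, up). The cyclic word on $T_i$ is therefore
\[
\text{up, up, down, down.}
\]

This word determines the foliation of $T_i$ up to isotopy. Indeed, in each of the
four complementary annuli there is no closed leaf. So the foliation there is a
Reeb foliation if the two directions agree, and a spiral if they do not, and it is
unique up to a homeomorphism of the annulus preserving the directions
\cite[Chapter~I, \S4]{HH}. By sliding leaves along themselves near the boundary,
we can make this homeomorphism the identity on the boundary and change it by any
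number of Dehn twists. So it can be taken isotopic to the identity relative to the
boundary.

It remains to foliate the filling solid torus $N$ with the same boundary word. For
the slope $p/q$, with $q\geq1$, we can write
\[
N=(D^2\times\R)\big/\,(z,s)\sim(\zeta z,s+1),
\]
where $\zeta$ is a primitive $q$-th root of unity and $\mu_i$ is the image of a
line $\{z\}\times\R$ with $|z|=1$. On $N$ consider
\[
\omega=du+(1-4u^2)\,ds,\qquad u=\operatorname{Re}(z^q).
\]
This form is integrable, being pulled back from the $(u,s)$-plane. Neither
$\omega$ nor its restriction to $\partial N$ vanishes anywhere, because $\pm\frac12$
are regular values of $u$ on $D^2$ and on $\partial D^2$. On $\partial N$ the
closed leaves are the four fibers of $z^q\colon\partial N\to S^1$ on which
$u=\pm\frac12$. Along the other leaves
\[
s=\tfrac14\log\left|\frac{1-2u}{1+2u}\right|+\mathrm{const}.
\]
So they converge downwards to the two adjacent closed leaves with $u=\frac12$, and
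upwards to the two with $u=-\frac12$. This is the required word.

After an isotopy of the attaching map the two foliations therefore glue, and one
of $\pm\omega$ extends the co-orientation. Every leaf in $N$ reaches $\partial N$,
since every component of a level set of $u$ reaches $\partial D^2$. So every new
leaf contains an old one, and tautness is preserved.
\end{proof}

\subsection{Study of the links in Family 1}

\begin{prop}\label{fam1}
If all $e_j\neq0$ and $w_+,w_-\geq2$, then $E[r_1,r_2]$ carries a co-orientable
taut foliation for all $r_1,r_2\in\Q$.
\end{prop}

\begin{proof}
Take the squares as the rectangles. If $e_j>0$ for some even $j$, choose both
panels on one side of that band. One of them lies in $T_1$ and the other in $T_2$.
Otherwise $e_j>0$ for two odd values of $j$. Then choose a panel in $T_1$ from one
of these bands, and a panel in $T_2$ from the other. Make the same kind of choice
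among the negative bands.

Foliate every band by Lemma~\ref{band}(1), and apply Lemma~\ref{plumb}. Each $T_i$
has one falling and one rising panel, and all its other panels are plain. Now apply
Lemma~\ref{fill} to both tori.
\end{proof}

\subsection{Study of the links in Family 2}

\begin{prop}\label{fam2}
Let $E=E(1,1,-k)$ with $k\geq1$. If $r_1,r_2\in\Q$ and $\min(r_1,r_2)<1$, then
$E[r_1,r_2]$ carries a co-orientable taut foliation.
\end{prop}

\begin{proof}
The numbering of the components of $\partial S$ was arbitrary, so we may assume
that $r=r_1<1$. In $A_1$ and $A_3$ take the square as the rectangle. In $A_2$ take
a single rectangle, made of both squares and the strip along $\partial_1S$. Then
the only panels in $T_1$ are the sides $y=1$ of the first and third bands. Their
sides $y=-1$, and both panels of the second band, lie in $T_2$.

Foliate the third band by Lemma~\ref{band}(2). This puts a rising panel in $T_2$
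and a plain panel with holonomy $g$ in $T_1$. The map $f=(g+1)^{-1}=g^{-1}-1$ is
north--south and moves $0$ down. We will foliate the first band by
Lemma~\ref{hopf} with
\[
G=H\circ g^{-1},\qquad\text{so that}\qquad G-1=H\circ f,
\]
where $H\in\HH$ is conjugate to the translation $\id+r$. There are two cases.
\begin{itemize}
\item \emph{$-1<r<1$.} By Lemma~\ref{ns} we can write $f=\beta h\beta^{-1}$, where
$\beta\in\HH$ fixes $0$ and $h+r$ is north--south and moves $0$ down. Put
$H=\beta(\id+r)\beta^{-1}$. Then $G-1=\beta(h+r)\beta^{-1}$ is north--south and
$G(0)<1$, so the first band puts a falling panel in $T_2$. Foliate the second band
by Lemma~\ref{band}(1) with both panels plain.
\item \emph{$r\leq-1$.} Put $H=\id+r$. Since $f$ has a fixed point,
$G-1=f+r<\id$. So $G(0)<1$ and the first band puts a plain panel in $T_2$. Foliate
the second band by Lemma~\ref{band}(1) with one panel falling and the other plain.
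\end{itemize}
Apply Lemma~\ref{plumb}. The holonomy around $T_1$ is conjugate to $G\circ g=H$,
so $T_1$ is foliated by closed curves of slope $r_1$. Cap them off with meridian
discs. In both cases $T_2$ has exactly one rising and one falling panel, so
Lemma~\ref{fill} extends the foliation over the filling of $T_2$.
\end{proof}

\section{L-spaces}\label{sec:L}

It remains to show that the fillings not covered by Proposition~\ref{fam2} are
$L$-spaces. Lens spaces, including $S^3$, and the Poincar\'e sphere are $L$-spaces
\cite[Section~2]{OS2}. We also need one consequence of the surgery exact triangle.
Let $W$ be a compact oriented $3$-manifold bounded by a torus. There is a linear
form $\delta$ on $H_1(\partial W)$ such that the filling $W(\alpha)$ has first
homology of order $|\delta(\alpha)|$, where $0$ stands for infinite order.

\begin{theorem}[{\cite[Proposition~2.1]{OS2}}]\label{triangle}
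Let $\alpha,\beta$ be a basis of $H_1(\partial W)$ with
$\delta(\alpha),\delta(\beta)>0$. If $W(\alpha)$ and $W(\beta)$ are $L$-spaces,
then so is $W(\alpha+\beta)$.
\end{theorem}

The bases $(\alpha,\alpha+\beta)$ and $(\alpha+\beta,\beta)$ satisfy the same
hypotheses. By induction, $W(a\alpha+b\beta)$ is an $L$-space for all coprime
$a,b\geq0$.

\begin{prop}\label{Lspace}
Let $E_k=E(1,1,-k)$ with $k\geq1$. Then $E_k[r_1,r_2]$ is an $L$-space for all
rational $r_1,r_2\geq1$.
\end{prop}

\begin{proof}
Lemma~\ref{model} applies for every integer $k$, with $\lk=1-k$. It shows that the
first homology of $E_k[p_1/q_1,p_2/q_2]$ has order $|\Delta|$, where
\[
\Delta=p_1p_2+(k-1)(p_1q_2+p_2q_1).
\]

We start with $r_1=r_2=1$, where $\Delta=2k-1$. Since $[2,2,0]=2$, the manifold
$E_0$ is a Hopf link exterior, and so $E_0[1,1]=S^3$. The manifold $E_1$ is a
Whitehead link exterior. It is classical that one of $E_1[1,1]$ and $E_1[-1,-1]$ is
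the Poincar\'e sphere \cite[Chapter~9]{Rol}. The second is not an $L$-space, by
Proposition~\ref{fam2} and Theorem~\ref{noL}, so it is the first.

Let $W$ be obtained from $E_k[1,1]$ by removing the solid torus of the third
surgery. It does not depend on $k$, and $E_k[1,1]=W(\alpha_k)$ with
$\alpha_k=\ell-km$. We may choose the sign of $\delta$ so that
$\delta(\alpha_k)=2k-1$. The basis $\alpha_1,-\alpha_0$ satisfies the hypotheses of
Theorem~\ref{triangle}, and $\alpha_k=k\alpha_1+(k-1)(-\alpha_0)$. Hence $E_k[1,1]$
is an $L$-space for all $k\geq1$.

Now fix $k\geq1$. The form $\Delta$ is linear in each pair $(p_i,q_i)$, and is
positive when $p_i>0$ and $q_i\geq0$ for $i=1,2$. If one of the slopes is $\infty$,
such a filling is a surgery on the unknot with finite homology, hence a lens space.
Apply Theorem~\ref{triangle} to the basis $\mu_1,\mu_1+\lambda_1$, with $r_2=1$.
This shows that $E_k[r_1,1]$ is an $L$-space for all $r_1\geq1$. Applying it to
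$\mu_2,\mu_2+\lambda_2$, with $r_1$ fixed, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{precise} and Theorem~\ref{main}]
Being an $L$-space and carrying a co-orientable taut foliation do not depend on
orientation, so we may mirror the link. For $L_k$ the canonical coefficients are
$\rho_i=r_i+k-1$. Proposition~\ref{precise} therefore follows from
Lemma~\ref{families} and Propositions~\ref{fam1}, \ref{fam2} and~\ref{Lspace}.

If a coefficient is $\infty$, the manifold is a surgery on the unknot. It is then
either a lens space, or $S^1\times S^2$, which is tautly foliated by spheres. So
every surgery on the link is an $L$-space or carries a co-orientable taut
foliation. By Theorem~\ref{noL}, none does both.
\end{proof}

\end{document}
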